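\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{exam}{Example}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\newcommand{\V}{\mathcal V}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\img}{\sqrt{-1}}
\newcommand{\sigmn}{\Sigma^{(n)}}
\newcommand{\sigmone}{\Sigma^{(1)}}
\newcommand{\hatvarv}{\hat{\varphi}^v}
\newcommand{\brvarv}{\breve{\varphi}^v}
\numberwithin{equation}{section}

\title{Elliptic genera, multi-fans and Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

This note gives a short proof of the three main theorems of Hattori's
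article \cite{H1}.

Consider a circle action on a closed almost complex manifold whose first
Chern class is divisible by $N>1$. Witten predicted that the equivariant
elliptic genus of level $N$ is then a constant character. This rigidity was
established in \cite{T,BT,Hir}, and Liu \cite{L} later derived it from
modularity. Hattori and Masuda \cite{HM1,HM2} developed the theory of
multi-fans, the combinatorial counterparts of torus orbifolds, and defined
their orbifold elliptic genus. Under divisibility hypotheses on the first
Chern class, Hattori showed that this genus, or a modification of it, is
zero \cite[Theorems 3.2--3.4]{H1}.

His proof follows Liu's method. It transforms each twisted sector by
$SL_2(\Z)$, excludes real poles by a multiplicity formula for
multi-polytopes, deduces rigidity, and then passes from rigidity to
vanishing. Versions with a divisor are due to Hattori \cite{H2} and, for
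toric varieties, to Waelder \cite{W1}. Two other methods are known for
identities of this kind. Borisov and Libgober \cite[Lemma 8.1]{BL2} cancel
poles across the walls of a fan and then use induction on the dimension.
The character formulas of \cite{BL1,BG,HM2} express the genus through
analytically continued sums over the lattice points of cones.

Here we regard the genus, after multiplication by an exponential, as an
integrable function on a real torus of dimension $2n$, and compute all its
Fourier coefficients. The orbifold sum disappears on integration, because
it is a sum over the fibre of a covering of tori. Each coefficient is a
constant times
\[
 \sum_I w(I)\,\frac{|\det(v_i)_{i\in I}|}{\prod_{i\in I}\la\xi,v_i\ra},
\]
and this is zero because the integral of a derivative is zero. One
calculation proves all three theorems. We need no modular transformation,
no count of lattice points, no cancellation of poles and no preliminary
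rigidity theorem. The proof quotes no result on multi-fans, and it works for
pre-complete multi-fans as well as complete ones.

The two lemmas we use are classical, and we prove both.
Lemma \ref{lemm:kronecker} is Kronecker's double series expansion
\cite[Chapter VIII]{Weil}, read one coefficient at a time.
Lemma \ref{lemm:cone} is a case of the exponential valuation on polyhedra of
Lawrence and Khovanskii--Pukhlikov; see \cite{Bar}. Summing the above
rational function over a lattice is the idea behind Sczech's Eisenstein
cocycle \cite{S}, and related cocycles on powers of an elliptic curve are
studied in \cite{BCG}. Our contribution is to reduce Hattori's theorems to
these two facts.

Section 2 fixes the notation for multi-fans and proves the identity for
cones. The genera are defined and the theorems stated in Section 3, and the
proofs occupy Section 4. Section 5 uses the pre-complete case to obtain
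invariance under crepant subdivision.

\section{Multi-fans}

Let $L$ be a lattice of rank $n\geq1$ with dual $L^*$. We normalize the
Lebesgue measure on $L_\R=L\otimes\R$ so that $L_\R/L$ has volume $1$.

Let $\Delta=(\Sigma,C,w^\pm)$ be a simplicial multi-fan in $L$ with edge
vectors $\V=\{v_i\}$. We use only the following data. $\Sigma$ is a finite
simplicial complex, $\sigmone$ is its set of vertices, and $\sigmn$ is its
set of simplices with $n$ vertices. Each vertex $i$ carries a nonzero vector
$v_i\in L$, which need not be primitive. Each $I\in\sigmn$ carries an integer
$w(I)=w^+(I)-w^-(I)$, and $\{v_i\}_{i\in I}$ is a basis of $L_\R$ generating
the cone $C(I)$. Write $\{u_i^I\}_{i\in I}$ for the dual basis, and put
\[
 L_I=\sum_{i\in I}\Z v_i,\qquad H_I=L/L_I,\qquad u^I=\sum_{i\in I}u_i^I.
\]
In the coordinates $r=\sum_{i\in I}r_iv_i$ the measure on $L_\R$ is
\begin{equation}\label{eq:measure}
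 dr=|H_I|\prod_{i\in I}dr_i .
\end{equation}

A vector $v$ is \emph{generic} if it avoids the span of every cone of
dimension less than $n$. In that case $\la u_i^I,v\ra\neq0$ for all
$i\in I\in\sigmn$. The multi-fan is \emph{pre-complete} if
\[
 d_v(\Delta)=\sum_{I\in\sigmn,\ v\in C(I)}w(I)
\]
has the same value $\deg(\Delta)$ for all generic $v$. A \emph{complete}
multi-fan is by definition a pre-complete one satisfying further conditions
\cite{HM1}, which we shall not need.

\begin{lemm}\label{lemm:cone}
Suppose that $\Delta$ is pre-complete and that $\xi\in L^*\otimes\C$
satisfies $\la\xi,v_i\ra\neq0$ for all $i\in\sigmone$. Then
\[
 \sum_{I\in\sigmn}\frac{w(I)\,|H_I|}{\prod_{i\in I}\la\xi,v_i\ra}=0 .
\]
\end{lemm}

\begin{proof}
Choose a smooth function $g$ on $L_\R$ with compact support such that
$g(r)=e^{\la\xi,r\ra}$ near $0$. Let $\partial_i$ be the derivative along
$v_i$, and put $D=\prod_{i\in\sigmone}\partial_i$. By \eqref{eq:measure} and
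the fundamental theorem of calculus in each variable $r_i$, $i\in I$,
\[
 \int_{C(I)}Dg\,dr
 =(-1)^n|H_I|\Bigl(\prod_{j\notin I}\partial_j\Bigr)g\,(0)
 =(-1)^n|H_I|\prod_{j\notin I}\la\xi,v_j\ra .
\]
Multiply by $w(I)$ and sum over $I$. The left-hand side becomes
$\deg(\Delta)\int_{L_\R}Dg\,dr=0$. Now divide by
$\prod_{j\in\sigmone}\la\xi,v_j\ra$.
\end{proof}

We next recall the hypotheses of \cite{H1} on the first Chern class. The
group $H_T^2(\Delta)$ is free abelian on symbols $x_i$, $i\in\sigmone$, and
contains $L^*$ through $u\mapsto\sum_i\la u,v_i\ra x_i$. The class
$c_1(\Delta,\V)$ is the image of $\sum_ix_i$ in $H_T^2(\Delta)/L^*$. So it is
divisible by $N$ exactly when there are $u\in L^*$ and integers $m_i$ with
\begin{equation}\label{eq:div}
 1=\la u,v_i\ra+Nm_i\qquad(i\in\sigmone).
\end{equation}
Multiplying by $u_i^I$ and summing over $i\in I$ gives
\begin{equation}\label{eq:divI}
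 u^I=u+Nm^I,\qquad\text{where } m^I=\sum_{i\in I}m_iu_i^I .
\end{equation}
The class is \emph{$T$-Cartier divisible} by $N$ if $u$ and the $m_i$ can be
chosen with $m^I\in L^*$ for all $I\in\sigmn$. It is zero exactly when they
can be chosen with all $m_i=0$.

\section{Elliptic genera of multi-fans}

Write $\e(z)=e^{2\pi\img z}$. For $z,\sigma\in\C$ and $\tau$ in the upper
half plane put $t=\e(z)$, $q=\e(\tau)$ and $\zeta^c=\e(c\sigma)$, and let
\[
 \phi(z)=\phi(z,\tau,\sigma)=\zeta^{-1/2}\,\frac{\theta(\zeta t)}{\theta(t)},
 \qquad
 \theta(t)=\prod_{k\geq1}(1-tq^{k-1})(1-t^{-1}q^k).
\]
This function is entire in $\sigma$. In $z$ it has at most simple poles, all
lying in $\Z+\Z\tau$. Since $\theta(qt)=-t^{-1}\theta(t)$, we have
\begin{equation}\label{eq:period}
 \phi(z+1)=\phi(z),\qquad \phi(z+\tau)=\zeta^{-1}\phi(z).
\end{equation}

Let $v\in L$ be generic. The \emph{orbifold elliptic genus} along $v$ is
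\begin{multline}\label{eq:genus}
 \hatvarv(\Delta,\V)=\sum_{I\in\sigmn}\frac{w(I)}{|H_I|}
 \sum_{h_1,h_2\in H_I}\zeta^{\la u^I,h_1\ra}\\
 \times\prod_{i\in I}\phi\bigl(\la u_i^I,-zv+\tau h_1-h_2\ra\bigr).
\end{multline}
Here and below $h_1,h_2$ stand for representatives in $L$. By
\eqref{eq:period} their choice does not matter. The genus is of
\emph{level $N$} when $\sigma=k/N$ with $0<k<N$.

Suppose that $N$ is prime to every $|H_I|$. Let $f\mapsto\breve f$ be the
ring homomorphism to $\Z/N$ from the ring of rational numbers with
denominator prime to $N$. It applies to each $\la u_i^I,h_1\ra$, because
$|H_I|h_1\in L_I$. The \emph{modified orbifold elliptic genus}
$\brvarv(\Delta,\V)$ of level $N$ is obtained from \eqref{eq:genus}, with
$\sigma=k/N$, by replacing the exponent $f=\la u^I,h_1\ra$ of $\zeta$ by
$\breve f$.

In the following three theorems $\Delta$ is a pre-complete simplicial
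multi-fan with edge vectors $\V$, the vector $v\in L$ is generic, and $N>1$
is an integer.

\begin{theo}\label{theo:br}
If $N$ is prime to every $|H_I|$ and divides $c_1(\Delta,\V)$, then
$\brvarv(\Delta,\V)$ of level $N$ is identically zero.
\end{theo}

\begin{theo}\label{theo:hat}
If $c_1(\Delta,\V)$ is $T$-Cartier divisible by $N$, then
$\hatvarv(\Delta,\V)$ of level $N$ is identically zero.
\end{theo}

\begin{theo}\label{theo:zero}
If $c_1(\Delta,\V)=0$, then $\hatvarv(\Delta,\V)$ is identically zero for
every $\sigma$.
\end{theo}

\begin{note}
For complete $\Delta$, the equivariant genera $\hat\varphi(\Delta,\V)$ and
$\breve\varphi(\Delta,\V)$ of \cite{H1} are defined as the series determined
by the $q$-expansions of $\hatvarv$ and $\brvarv$, with $v$ running over the
generic vectors of $\bigcap_IL_I$. The statements above therefore contain
Theorems 3.2, 3.3 and 3.4 of \cite{H1}, in this order.
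\end{note}

\begin{exam}
Take $L=\Z$, $v_1=2$, $v_2=-1$ and $w=1$. Then \eqref{eq:div} holds with
$N=3$ and $u=-1$. After rescaling $z$, Theorem \ref{theo:br} says that
\[
 \frac12\sum_{h_1,h_2\in\{0,1\}}\zeta^{2h_1}
 \phi\Bigl(\frac{z+\tau h_1-h_2}{2}\Bigr)+\phi(-z)=0
 \qquad(\sigma=\tfrac13,\tfrac23).
\]
\end{exam}

\section{Proofs of main theorems}

Fix $\tau$, and fix $\sigma\notin\Z+\Z\tau$. Let $\rho$ be the residue of
$\phi$ at $z=0$.

\begin{lemm}\label{lemm:kronecker}
For $a\in\Z$ and $b\in\sigma+\Z$, the function
$\phi(r+\tau s)\,\e(ar+bs)$ of $(r,s)\in\R^2$ is $\Z^2$-periodic and locally
integrable, and
\[
 \int_0^1\!\!\int_0^1\phi(r+\tau s)\,\e(ar+bs)\,dr\,ds=\frac{\rho}{b-\tau a}.
\]
\end{lemm}

\begin{proof}
Periodicity follows from \eqref{eq:period}, and a simple pole is locally
integrable in the plane. Put $\lambda=b-\tau a\neq0$ and
$f(z)=\phi(z)\e(az)$. The integrand is $f(r+\tau s)\e(\lambda s)$, and
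\[
 f(z+1)=f(z),\qquad f(z-\tau)=\e(\lambda)f(z).
\]
By Cauchy's theorem $\int_0^1f(r+\tau s)\,dr$ has a constant value $A$ for
$0<s<1$. Hence it equals $\e(\lambda)A$ for $-1<s<0$. The residue theorem on
the parallelogram with vertices $(\pm1\pm\tau)/2$ gives
$\e(\lambda)A-A=2\pi\img\,\rho$. So the double integral is
\[
 A\int_0^1\e(\lambda s)\,ds
 =A\,\frac{\e(\lambda)-1}{2\pi\img\,\lambda}=\frac{\rho}{\lambda}.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:main}
Let $\Delta$ be pre-complete, and let $\eta\in L^*\otimes\C$ satisfy
$\la\eta,v_i\ra\in\sigma+\Z$ for all $i\in\sigmone$. Then the function
\[
 F(Z)=\sum_{I\in\sigmn}\frac{w(I)}{|H_I|}\sum_{h_1,h_2\in H_I}
 \e(\la\eta,h_1\ra)\prod_{i\in I}\phi\bigl(\la u_i^I,Z+\tau h_1-h_2\ra\bigr)
\]
of $Z\in L\otimes\C$ vanishes wherever all its terms are holomorphic.
\end{prop}

\begin{proof}
Write $Z=r+\tau s$ with $r,s\in L_\R$. Take $a\in L^*$ and $b\in\eta+L^*$,
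and put $\xi=b-\tau a$. Each $\la\xi,v_i\ra$ lies in $\sigma+\Z+\Z\tau$, so
it is not zero. For $I\in\sigmn$ set
\[
 G_I(r,s)=\e(\la a,r\ra+\la b,s\ra)\prod_{i\in I}\phi(\la u_i^I,r+\tau s\ra).
\]
In the coordinates $r=\sum_{i\in I}r_iv_i$, $s=\sum_{i\in I}s_iv_i$ this is
the product over $i\in I$ of the functions
\[
 \phi(r_i+\tau s_i)\,\e\bigl(\la a,v_i\ra r_i+\la b,v_i\ra s_i\bigr).
\]
By Lemma \ref{lemm:kronecker} and \eqref{eq:measure}, $G_I$ is an integrable
function on $(L_\R/L_I)^2$, and
\begin{equation}\label{eq:GI}
 \int_{(L_\R/L_I)^2}G_I\,dr\,ds
 =|H_I|^2\prod_{i\in I}\frac{\rho}{\la\xi,v_i\ra}.
\end{equation}
Since $\e(\la a,h_2\ra)=1$ and $\e(\la b,h_1\ra)=\e(\la\eta,h_1\ra)$, we have
\[
 F(r+\tau s)\,\e(\la a,r\ra+\la b,s\ra)
 =\sum_{I\in\sigmn}\frac{w(I)}{|H_I|}\sum_{h_1,h_2\in H_I}G_I(r-h_2,s+h_1).
\]
The inner sum runs over a fibre of the covering
$(L_\R/L_I)^2\to(L_\R/L)^2$. It is therefore an integrable function on
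$(L_\R/L)^2$ with integral \eqref{eq:GI}. By Lemma \ref{lemm:cone},
\begin{multline*}
 \int_{(L_\R/L)^2}F(r+\tau s)\,\e(\la a,r\ra+\la b,s\ra)\,dr\,ds\\
 =\rho^n\sum_{I\in\sigmn}\frac{w(I)\,|H_I|}{\prod_{i\in I}\la\xi,v_i\ra}=0 .
\end{multline*}
As $a$ and $b-\eta$ run over $L^*$, these integrals are all the Fourier
coefficients of the integrable function $F(r+\tau s)\,\e(\la\eta,s\ra)$ on
$(L_\R/L)^2$. Hence $F=0$ almost everywhere, and the claim follows by
continuity.
\end{proof}

\begin{proof}[Proof of Theorems \ref{theo:br}, \ref{theo:hat} and
\ref{theo:zero}]
Choose $u$ and the $m_i$ in \eqref{eq:div} as the hypothesis allows, and put
$\eta=\sigma u$. In the first two theorems $\sigma=k/N$ lies outside
$\Z+\Z\tau$ and $N\sigma\in\Z$. In the third all $m_i$ are zero, and we may
assume $\sigma\notin\Z+\Z\tau$ because \eqref{eq:genus} is continuous in
$\sigma$. In every case \eqref{eq:div} gives $\la\eta,v_i\ra\in\sigma+\Z$.

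For $h_1\in L$, equation \eqref{eq:divI} gives
\[
 f:=\la u^I,h_1\ra=\la u,h_1\ra+N\la m^I,h_1\ra .
\]
In Theorem \ref{theo:br} the denominator of $\la m^I,h_1\ra$ divides $|H_I|$
and so is prime to $N$. Thus $\breve f\equiv\la u,h_1\ra\bmod N$. In Theorem
\ref{theo:hat} the number $\la m^I,h_1\ra$ is an integer and $\zeta^N=1$. In
Theorem \ref{theo:zero} it is zero. So in all three cases the power of
$\zeta$ in the genus is $\zeta^{\la u,h_1\ra}=\e(\la\eta,h_1\ra)$, and the
genus is $F(-zv)$.

Since $\la u_i^I,v\ra\neq0$, all terms of $F$ are holomorphic at $-zv$ for
$z$ outside a discrete set. Proposition \ref{prop:main} completes the proof.
\end{proof}

\section{Applications}

The results of \cite{H1} on the orbifold $T_y$-genus and on toric varieties
are deduced there from the three theorems, and we do not repeat them. We
give instead a consequence of having assumed only pre-completeness.

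\begin{prop}\label{prop:crepant}
Let $(\Delta,\V)$ and $(\Delta',\V')$ be simplicial multi-fans in $L$ with
edge vectors, not necessarily pre-complete. Suppose that
$d_v(\Delta)-d_v(\Delta')$ is the same for all $v$ generic for both, and that
some $u\in L^*$ takes the value $1$ on every vector of $\V$ and of $\V'$.
Then $\hatvarv(\Delta,\V)=\hatvarv(\Delta',\V')$ for all such $v\in L$.
\end{prop}

\begin{proof}
Form the disjoint union of the two simplicial complexes, keeping the edge
vectors and using the weights $w$ on the first and $-w'$ on the second. The
result is a pre-complete multi-fan with $c_1=0$, and its genus is
$\hatvarv(\Delta,\V)-\hatvarv(\Delta',\V')$. Apply Theorem \ref{theo:zero}.
\end{proof}

For instance, $\Delta$ may be a single Gorenstein simplicial cone and
$\Delta'$ a crepant subdivision of it. For $n\geq2$ their union is not
complete. In this case Proposition \ref{prop:crepant} is the local McKay
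correspondence for the corresponding abelian quotient singularity, known
from \cite{BL2,W2,H2}.

\end{document}
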